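\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Flin}{\mathcal{F}^{\ell}}
\newcommand{\Fhat}{\widehat{\mathcal{F}}^{\ell}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\ol}{\overline}

\title[Gradient flows and semi-local models of SRF]{Gradient flows, Lie groupoids and semi-local models of singular Riemannian foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alexandrino, Inagaki, de Melo and Struchiner described a singular Riemannian foliation near a closed saturated submanifold of a stratum, and showed that its linearization is the orbit foliation of a canonical Lie groupoid. We give a short proof that starts from the definition of such a foliation. One Poisson bracket shows that gradients of basic functions are foliated. Their flows make the foliation locally a product, and the groupoid can then be written down as an extension of a monodromy groupoid.
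\end{abstract}

\maketitle

\section{Introduction}

The leaves of a regular foliation are the orbits of its monodromy and holonomy groupoids. For singular foliations the analogous constructions usually fail to be smooth. Alexandrino, Inagaki, de Melo and Struchiner \cite{AIMS} showed that, in the Riemannian case, a natural Lie groupoid does exist for the first order approximation of the foliation along a saturated submanifold of a stratum. We give a simpler proof of this theorem and of the semi-local model that accompanies it.

\subsection*{Semi-Local Models for Singular Riemannian Foliations}

A \emph{singular foliation} is a partition of a manifold into connected immersed submanifolds, the leaves, whose tangent spaces are spanned by the smooth vector fields tangent to all leaves. It is a \emph{singular Riemannian foliation} (SRF) for a given metric if a geodesic that is normal to the leaves at one time is normal to them at all times.

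Throughout, $\F$ is a SRF on a complete manifold $(M,g)$, and $B\subset M$ is a closed saturated submanifold contained in a stratum. Thus $\F_B=\F|_B$ is a regular foliation. We assume that $B$ has positive codimension, the other case being trivial, and we denote its normal bundle by $\pi:E\to B$. Near $B$ there are two further foliations, the \emph{linearized foliation} $\Flin$ and its \emph{local closure} $\Fhat$. Their definitions are recalled in Sections \ref{sec:prelim} and \ref{sec:model}. The model for all three is the following \cite[Example 1.3]{AIMS}.

\begin{example}[Generalized holonomy foliation]\label{ex:model}
Take a Euclidean vector bundle $E$ over a manifold $B$ with a regular Riemannian foliation $\F_B$. Let $\F^E=\{L^E_v\}$ be a singular foliation of $E$ that restricts on each fiber $E_b$ to a SRF $\F_b$ with $\{0\}$ as a leaf. Let $\nabla^\tau$ be a metric $\F_B$-partial connection whose parallel transports $P_\gamma$ send leaves of $\F^E$ to leaves. Write $K_b\subset O(E_b)$ for the largest connected Lie subgroup preserving every leaf of $\F_b$. For $S\subset E_b$, let $\Hol^\tau(S)$ be the union of the sets $P_\gamma(S)$ over all leafwise paths $\gamma$ starting at $b$. The three model foliations have as leaves through $v\in E_b$ the sets
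\begin{equation}\label{eq:model}
\Hol^\tau(L_v^E),\qquad \Hol^\tau(K_b\,v),\qquad \Hol^\tau(\ol{K_b}\,v).
\end{equation}
\end{example}

\begin{theorem}[{\cite[Theorem 1.4]{AIMS}}]\label{thm:model}
The normal bundle $E$ carries data as in Example \ref{ex:model}, and $B$ has a saturated $\epsilon$-tubular neighborhood $U$, such that the normal exponential map identifies $\F$, $\Flin$ and $\Fhat$ on $U$ with the three foliations \eqref{eq:model}.
\end{theorem}

A noncompact $B$ need not have any tube of constant radius, even when $\F$ is the foliation by points. We therefore allow $\epsilon$ to be a positive continuous function on $B$ that is constant on leaves. It can be taken constant whenever $B$ has some tube of constant radius, in particular when $B$ is compact or is the closure of a leaf (Lemma \ref{lem:tube}).

\subsection*{Lie Groupoids and Singular Riemannian Foliations}

The main theorem is the following. Here $\Pi_1(\F_B)$ is the monodromy groupoid of $\F_B$.

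\begin{theorem}[{\cite[Theorems 1.5 and 4.1]{AIMS}}]\label{thm:groupoid}
There are canonical regular Lie groupoids $\G\rightrightarrows B$ and $\widehat\G\rightrightarrows B$, with orthogonal representations on $E$, such that the leaves of $\Flin$ and $\Fhat$ in $U$ are the orbits of $\G\ltimes E$ and $\widehat\G\ltimes E$, respectively.
\end{theorem}

Our groupoids are extensions of $\Pi_1(\F_B)$ by the groups $K_b$ and $\ol{K_b}$. The main difficulty is to show that these groups do not change when $b$ moves \emph{across} the leaves of $B$.

The proof in \cite{AIMS} relies on Molino's structure theory \cite[Chapter 6]{Molino}, on a tangent distribution built in \cite{Alexandrino}, and on the three distributions and the extension of basic vector fields from \cite[Section 5]{AR}. It then lifts $\Flin$ to the frame bundle and divides the holonomy groupoid of the lift by $O(n)$. The recent account in \cite{MRS} follows the same route. We use none of these steps. The homothetic transformation lemma and the symmetries across the leaves both come from a single fact, that the gradient of a basic function is foliated (Lemma \ref{lem:grad}). No earlier theorem about SRF is assumed.

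Several ideas are borrowed. Homotheties and linearized vector fields are due to Molino \cite{Molino}, and Boualem and Molino \cite{BM} gave an earlier model around compact $B$. Trivializing the normal bundle by composing linearized flows is the method of Mendes and Radeschi \cite{MR}, who treat the case of a closed leaf. The foliation $\Fhat$ comes from \cite{AR}. Nahari and Strobl \cite{NS} study SRF through the geodesic Hamiltonian on $T^*M$, in the setting of finitely generated modules, and Lemma \ref{lem:grad} is classical for regular foliations. Our extension of groupoids is a global counterpart of the extension of Lie algebroids in \cite[Section 6]{AIMS}. We do not treat the complementary results of \cite{AIMS} on leaf closures and on dense foliations (Theorems 1.6 and 1.8 there).

\subsection*{Organization of the Paper}

Section \ref{sec:prelim} proves the gradient lemma and sets up linearization. Section \ref{sec:model} establishes the local product structure and Theorem \ref{thm:model}. Section \ref{sec:groupoid} constructs the groupoids.

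\section{Preliminaries}\label{sec:prelim}

\subsection{A few facts about SRF}

Let $D=T\F$ be the distribution tangent to the leaves. A locally defined vector field is \emph{leafwise} if it takes values in $D$, and \emph{foliated} if its local flow preserves $D$. The flow of a leafwise field preserves each leaf, so leafwise fields are foliated. A locally defined smooth function $f$ is \emph{basic} if $df$ vanishes on $D$.

\subsubsection{Gradients of basic functions}

We use two standard properties of the vector fields whose local flows preserve a closed subset $C$ of a manifold.
\begin{enumerate}
\item[(F1)] They are closed under brackets and under linear combinations with smooth coefficients.
\item[(F2)] If $Z_\lambda$, $\lambda\in[0,1]$, is a smooth family of vector fields and $Z_\lambda$ preserves $C$ for $\lambda>0$, then so does $Z_0$.
\end{enumerate}
For (F1), the orbit theorem \cite{Sussmann} says that the orbits of any family of vector fields are immersed submanifolds to which the family is tangent. Brackets and combinations are then tangent to every orbit, and $C$ is a union of orbits. Property (F2) is the continuous dependence of flows on parameters.

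We apply this to the annihilator $D^\circ\subset T^*M$. It is closed, being the common zero set of the functions $p\mapsto p(X)$ with $X$ leafwise. The Hamiltonian flow of $p\mapsto p(Z)$ is the cotangent lift of the flow of $Z$. Hence $Z$ is foliated if and only if this Hamiltonian flow preserves $D^\circ$.

\begin{lemma}\label{lem:grad}
The gradient of a basic function is foliated.
\end{lemma}

\begin{proof}
The Hamiltonian flow of $e(p)=\frac12|p|^2$ is the geodesic flow, which preserves $D^\circ$ by the definition of a SRF. The Hamiltonian flow of a basic function $f$ translates each cotangent space by a multiple of $df\in D^\circ$, so it also preserves $D^\circ$. By (F1), so does the Hamiltonian flow of $\{e,f\}=\pm\,p(\grad f)$.
\end{proof}

\subsubsection{Homotheties}\label{sec:homothety}

Let $N$ be either $B$ or a small plaque, and put $r_N(\exp v)=|v|$ on a normal tube around $N$. By the Gauss lemma, the gradient of $\frac12r_N^2$ is the radial field $R(\exp v)=\frac{d}{dt}\big|_{t=1}\exp(tv)$. The radial geodesics start normal to the leaves and so remain normal. Thus \emph{$r_N^2$ is basic}.

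Take $N=B$, and write $r=r_B$ and $d_B$ for the distance to $B$. For a unit vector $u\in E$ let $c(u)=\sup\{t: d_B(\exp tu)=t\}$ be the cut distance. It is a standard fact that $c$ is continuous with values in $(0,\infty]$, and that $\exp$ maps
\[
\Omega=\{tu:\ |u|=1,\ 0\le t<c(u)\}
\]
diffeomorphically onto an open subset of $M$ (see for instance \cite{IT}). We use $\exp$ to transfer $g$ and $D$ to $\Omega$.

The flow of $R$ consists of the homotheties $h_\lambda(v)=\lambda v$. By Lemma \ref{lem:grad} they preserve $D$, which is Molino's homothetic transformation lemma. The foliation on $\Omega$ therefore extends uniquely to a singular foliation of $E$ invariant under all $h_\lambda$, $\lambda>0$. We keep the notation $\F$ and $D$ for it. Its leaves lie in the sphere bundles. We work on $E$ from now on, and return to $M$ in Lemma \ref{lem:tube}.

\subsubsection{Linearization of vector fields}

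Let $Z$ be a vector field defined near an open subset $W$ of $B$ and tangent to $B$. In a trivialization write $Z=(a(w,v),a'(w,v))$, so that $a'(w,0)=0$. The family
\[
h_\lambda^*Z=\big(a(w,\lambda v),\,\lambda^{-1}a'(w,\lambda v)\big)
\]
extends smoothly to $\lambda=0$. Its value there is the \emph{linearization}
\[
Z^\ell=\big(a(w,0),\,\partial_va'(w,0)\,v\big).
\]
This field is defined on all of $E|_W$, agrees with $Z$ on $W$, and flows by vector bundle maps.

\begin{lemma}\label{lem:lin}
If $Z$ is leafwise, or foliated, or satisfies $Z(r^2)=0$, then $Z^\ell$ has the same property. In the last case $Z^\ell$ flows by fiberwise isometries.
\end{lemma}

\begin{proof}
Each property passes to $h_\lambda^*Z$. The first and third are pointwise closed conditions. For the second, apply (F2) to $D^\circ$ and the cotangent lifts.
\end{proof}

By definition, the leaves of $\Flin$ are the orbits of the pseudogroup generated by the flows of the fields $X^\ell$ with $X$ leafwise.

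\subsection{A few facts about Lie groupoids}

We follow \cite{MM}; in particular, manifolds of arrows may be non-Hausdorff. A Lie groupoid is \emph{regular} if its orbits have constant dimension. If it has a representation on $E$, then the orbits of the transformation groupoid are the orbits of the action.

We need two examples. The first is the Lie groupoid $\mathcal O(E)\rightrightarrows B$ of linear isometries between fibers of $E$. The second is $\Pi_1(\F_B)\rightrightarrows B$, whose arrows are leafwise homotopy classes of leafwise paths. Its charts are obtained by sliding a path along a chain of foliation charts \cite[Section 5.2]{MM}. Hence the arrows $z$ near a given one are represented by piecewise smooth paths $\gamma_z$ that depend smoothly on $z$.

Finally, a smooth map into a Lie group that takes values in a Lie subgroup, closed or not, is smooth as a map into that subgroup \cite[Theorem 19.25]{Lee}.

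\section{Semi-local Models of SRF}\label{sec:model}

\subsection{Adapted charts}

Both theorems follow from the next statement.

\begin{proposition}\label{prop:product}
Let $b\in B$, and put $V=E_b$ and $D^0_v=D_v\cap T_vV$. There are a foliation chart $W\subset B$ around $b$ and an isometric trivialization $\Psi:W\times V\to E|_W$ in which
\begin{equation}\label{eq:product}
D_{(w,v)}=T_w\F_B\oplus D^0_v .
\end{equation}
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{eq:proj}
d\pi(D)\subset T\F_B .
\end{equation}
Let $\sigma$ be a short curve in a leaf of $E$, and let $Q\subset B$ be a small plaque through $\pi\sigma(0)$. For small $\lambda$, the curve $h_\lambda\sigma$ is leafwise and lies in a tube around $Q$, so the basic function $r_Q^2$ is constant on it. Letting $\lambda\to0$, we find that $r_Q^2$ is constant on $\pi\sigma$, hence zero. So $\pi\sigma$ lies in $Q$, which proves \eqref{eq:proj}.

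Choose leafwise fields $X_1,\dots,X_m$ that form a basis of $D_b$, and a local submersion $(y_1,\dots,y_q)$ on $B$ that defines $\F_B$ near $b$. By \eqref{eq:proj} the functions $y_j\circ\pi$ are basic. By Lemma \ref{lem:grad} the fields
\[
Y_j=\grad(y_j\circ\pi)
\]
are foliated. They are orthogonal to the fibers of $\pi$. Hence they are tangent to $B$, and $Y_j(r^2)=2g(Y_j,R)=0$. The $X_i$ are also foliated, tangent to $B$, and annihilate $r^2$. By Lemma \ref{lem:lin}, the flows $\alpha^i$ of $X_i^\ell$ and $\beta^j$ of $Y_j^\ell$ are fiberwise linear isometries that preserve $D$.

Along $B$, the field $Y_j$ is the gradient of $y_j$ in $B$. So the $X_i(b)$ and $Y_j(b)$ form a basis of $T_bB$. For $(s,t)$ in a small cube, the map
\[
\Psi(s,t,v)=\alpha^1_{s_1}\cdots\alpha^m_{s_m}\,\beta^1_{t_1}\cdots\beta^q_{t_q}(v)
\]
is therefore an isometric trivialization over a neighborhood $W$ of $b$.

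Each $\partial\Psi/\partial s_i$ lies in $D$, because it is the image of $X_i^\ell$ under maps that preserve $D$. At $v=0$ this shows that $(s,t)$ is a foliation chart. By \eqref{eq:proj}, $D$ is the direct sum of the span of these vectors and the intersection of $D$ with the tangent space to the fiber. This intersection is $D^0$ in the trivialization, because $\Psi(s,t,\cdot)$ is the restriction of a bundle map that preserves $D$.
\end{proof}

We call such a $\Psi$ an \emph{adapted chart}, and write $\Psi_w:V\to E_w$ for its restriction to a fiber.

By \eqref{eq:product}, $\pi$ has constant rank on each leaf $L$. The components of the intersections $L\cap E_b$, in the leaf topology, form a singular foliation $\F_b$ of $E_b$ with tangent distribution $D^0$. As $b$ varies they form a singular foliation $\F^E$ of $E$. The group $K_b$ is the connected Lie subgroup of $O(E_b)$ with Lie algebra
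\[
\kk_b=\{\xi\in\mathfrak{so}(E_b):\ \xi v\in D^0_v\text{ for all }v\in E_b\}.
\]
The leaf of $\Fhat$ through $v\in E_b$ is, by definition, the union of the leaves of $\Flin$ that meet $\ol{K_b}\,v$.

In an adapted chart, $\F_w$, $\kk_w$ and $K_w$ do not depend on $w$. We denote them by $\F_0$, $\kk$ and $K$.

\subsection{Proof of Theorem \ref{thm:model}}

\subsubsection*{The connection}
Glue the product connections of adapted charts by a partition of unity, and restrict the result to $T\F_B$. This gives a metric partial connection $\nabla^\tau$. Its horizontal lifts are convex combinations of vectors in $D$, so they lie in $D$. By \eqref{eq:product}, its connection form in any adapted chart takes values in $\kk$. Consequently:
\begin{equation}\label{eq:transport}
\text{\emph{in an adapted chart, $P_\gamma\in K$ for every path $\gamma$ in a plaque.}}
\end{equation}
Subdividing an arbitrary leafwise path $\gamma$, we see that $P_\gamma$ carries $\F_{\gamma(0)}$ to $\F_{\gamma(1)}$. It therefore conjugates $K_{\gamma(0)}$ to $K_{\gamma(1)}$, and likewise their closures.

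\subsubsection*{The leaves}
The sets in \eqref{eq:model} thus form three partitions of $E$. Say that a family of subsets \emph{generates} the finest partition in which each of them lies in one class. By \eqref{eq:transport}, the first partition is generated by the sets $Q\times L_0$ and the second by the sets $Q\times Kv$. Here $Q$ ranges over the plaques of adapted charts, $L_0$ over the leaves of $\F_0$, and $v$ over $V$.

By \eqref{eq:product}, the sets $Q\times L_0$ are open subsets of the leaves of $\F$ and cover them. Leaves are connected, so the first partition is $\F$.

By Lemma \ref{lem:lin} and \eqref{eq:product}, a linearized leafwise field has the form $(a(w),\xi(w)v)$, with $a$ tangent to $\F_B$ and $\xi(w)\in\kk$. Its flow locally stays in the sets $Q\times Kv$. Conversely, every field of this form with $a$ and $\xi$ compactly supported in $W$ is leafwise and equals its own linearization. The flows of these fields act transitively on each $Q\times Kv$. So the second partition is $\Flin$. The third is then $\Fhat$ by definition.

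\subsubsection*{The metrics}
Example \ref{ex:model} also requires $\F_B$ and $\F_b$ to be Riemannian. If $X$ is leafwise, then so is $[X,Y_j]$, and hence
\[
X\,g(Y_j,Y_k)=XY_j(y_k\circ\pi)=[X,Y_j](y_k\circ\pi)=0.
\]
Restricted to $B$, this says that $\F_B$ is Riemannian.

For $\F_b$, let $(\zeta,\eta)$ be the cotangent coordinates dual to $(w,v)$ in an adapted chart. The Hamiltonian $e(w,\lambda v,\lambda\zeta,\eta)$ is $\lambda^2$ times the pullback of $e$ by the cotangent lift of $h_\lambda$, so its flow preserves $D^\circ$. By (F2), the same holds for its value $\frac12|\eta|^2$ at $\lambda=0$, whose flow is $v\mapsto v+t\eta$. So a straight line in $V$ that is normal to $\F_0$ at one point is normal to it everywhere.

\subsubsection*{The tube}
The model is now established on $E$. The following lemma transfers it to $M$. For compact $B$ it can be skipped: a thin tube $\{d_B<\epsilon\}$ is saturated, because $r$ is constant on leaves and its level sets are compact.

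\begin{lemma}\label{lem:tube}
The sets $\Omega\subset E$ and $\exp\Omega\subset M$ are saturated. The positive continuous function $\epsilon_0(b)=\min\{c(u):u\in E_b,\ |u|=1\}$ is constant on the leaves of $\F_B$.
\end{lemma}

\begin{proof}
We recall why the distance $d_C$ to a closed saturated set $C\subset M$ is constant along any leafwise curve $\sigma$ outside $C$. A shortest segment from $C$ to $\sigma(t_0)$ is normal to the leaf at its foot, hence normal to $\dot\sigma(t_0)$. The first variation formula gives $d_C(\sigma(t))\le d_C(\sigma(t_0))+o(|t-t_0|)$. So the Lipschitz function $d_C\circ\sigma$ has zero derivative wherever it is differentiable.

Apply this to $B$, and then to $C_a=\{d_B\ge a\}$ for $a>0$. It follows that $A_a=\{d_B+d_{C_a}=a\}$ is saturated. By completeness, $A_a$ is the union of the segments $\exp([0,a]u)$ with $c(u)\ge a$. Thus $\exp\Omega=\bigcup_a\big(A_a\cap\{d_B<a\}\big)$ is saturated.

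For small $t>0$, we have $c(u)\ge a$ if and only if $\exp(tu)\in A_a$. Suppose the unit vectors $u,u'$ lie in one leaf of $E$. For small $t$, the homothety $h_t$ moves a leafwise path between them into $\Omega$, so $\exp(tu)$ and $\exp(tu')$ lie in one leaf of $M$. Hence $c(u)=c(u')$, and $\Omega$ is saturated. Finally, $P_\gamma$ identifies unit spheres and keeps each vector in its leaf, so $\epsilon_0$ is constant on leaves.
\end{proof}

Thus $\exp$ maps the leaves in $\Omega$ onto leaves of $M$. Put $U=\exp\{v:|v|<\epsilon(\pi v)\}$, where $\epsilon=\min(\epsilon_0,1)$, or $\epsilon$ is any positive constant not exceeding $\inf\epsilon_0$. This set is open and saturated for all three foliations, which proves Theorem \ref{thm:model}. \qed

\medskip

Note that $\inf\epsilon_0>0$ exactly when $B$ has a tube of constant radius. By the lemma, this holds if $B$ is compact or has a dense leaf.

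\section{Lie Groupoid Structures}\label{sec:groupoid}

\subsection{Proof of Theorem \ref{thm:groupoid}}

We treat both foliations at once. Let $H_b$ stand either for $K_b$ at every $b$, or for $\ol{K_b}$ at every $b$. In an adapted chart it is a fixed connected Lie subgroup $H\subset O(V)$ containing $K$.

\subsubsection*{The arrows}
To a leafwise path $\gamma$ in $B$ attach the coset
\[
T(\gamma)=P_\gamma H_{\gamma(0)}=H_{\gamma(1)}P_\gamma\ \subset\ \mathcal O(E).
\]
These cosets multiply under concatenation of paths. If $\gamma$ lies in a plaque of an adapted chart, then \eqref{eq:transport} gives
\[
T(\gamma)=\Psi_{\gamma(1)}\,H\,\Psi_{\gamma(0)}^{-1},
\]
which depends only on the endpoints. Cutting a leafwise homotopy into small squares, each in a plaque, shows that $T(\gamma)$ depends only on the class of $\gamma$ in $\Pi_1(\F_B)$. The same formula shows that $T$ does not depend on the choice of $\nabla^\tau$. So
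\[
\G_H=\{(z,A)\in\Pi_1(\F_B)\times\mathcal O(E):\ A\in T(z)\},
\]
with componentwise multiplication, is a groupoid over $B$ that involves no choices.

\subsubsection*{The smooth structure}
Cover $\Pi_1(\F_B)$ by countably many open sets $O$, each with smoothly varying representatives $\gamma_z$ whose initial points $w=\gamma_z(0)$ lie in one adapted chart. The map
\[
O\times H\longrightarrow\G_H,\qquad (z,k)\longmapsto\big(z,\ P_{\gamma_z}\Psi_w\,k\,\Psi_w^{-1}\big),
\]
is a bijection onto the part of $\G_H$ over $O$. We take these maps as charts.

The coordinate $k=\Psi_w^{-1}P_{\gamma_z}^{-1}A\,\Psi_w$ is a smooth $O(V)$-valued expression in $(z,A)$, and a smooth map into $O(V)$ with values in $H$ is smooth into $H$. Therefore \emph{a map into $\G_H$ is smooth in these charts if and only if its components in $\Pi_1(\F_B)$ and $\mathcal O(E)$ are smooth.}

This criterion does not refer to a particular chart. So the charts are compatible, and the smooth structure is canonical. Source and target are submersions, because $\G_H\to\Pi_1(\F_B)$ is one. Multiplication, inversion and the units are smooth by the criterion. Hence $\G_H$ is a Lie groupoid. Its orbits are the leaves of $\F_B$, so it is regular.

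\subsubsection*{The representation}
The formula $(z,A)\cdot v=Av$ defines a smooth orthogonal representation of $\G_H$ on $E$. The orbit of $v\in E_b$ is
\[
\bigcup_{\gamma}P_\gamma H_b\,v=\Hol^\tau(H_b\,v).
\]
By Theorem \ref{thm:model}, this is the leaf of $\Flin$ through $v$ if $H=K$, and the leaf of $\Fhat$ if $H=\ol K$. Take $\G=\G_K$ and $\widehat\G=\G_{\ol K}$. \qed

\begin{remark}
The groupoid chosen in \cite{AIMS} is $\Hol(\widetilde\F)/O(n)$, where $\widetilde\F$ is the lift of $\Flin$ to the orthonormal frame bundle. A monodromy variant is noted in \cite[Remark 4.3]{AIMS}. Our $\G$ has the same orbits as these but may have larger isotropy groups than the first. What their construction needs is the regularity of $\widetilde\F$. This also follows at once from Proposition \ref{prop:product}: in an adapted chart, the leaves of $\widetilde\F$ are the sets $Q\times KA$ with $A\in O(V)$.
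\end{remark}

\begin{example}[Two extreme cases]
If $\F$ is regular, the groups $K_b$ are trivial, and $\G=\Pi_1(\F_B)$ acts on $E$ by linear holonomy. If $B=\{b\}$ is a point leaf, then $\G=K_b$ and $\widehat\G=\ol{K_b}$, acting on $T_bM$.
\end{example}

\begin{thebibliography}{99}

\bibitem{Alexandrino}
M. M. Alexandrino, \emph{Desingularization of singular Riemannian foliation}, Geom. Dedicata \textbf{149} (2010), 397--416.

\bibitem{AIMS}
M. M. Alexandrino, M. K. Inagaki, M. de Melo and I. Struchiner, \emph{Lie groupoids and semi-local models of singular Riemannian foliations}, Ann. Global Anal. Geom. \textbf{61} (2022), 593--619; arXiv:1812.03614.

\bibitem{AR}
M. M. Alexandrino and M. Radeschi, \emph{Closure of singular foliations: the proof of Molino's conjecture}, Compos. Math. \textbf{153} (2017), 2577--2590.

\bibitem{BM}
H. Boualem and P. Molino, \emph{Mod\`eles locaux satur\'es de feuilletages riemanniens singuliers}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{316} (1993), 913--916.

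\bibitem{IT}
J. Itoh and M. Tanaka, \emph{The Lipschitz continuity of the distance function to the cut locus}, Trans. Amer. Math. Soc. \textbf{353} (2001), 21--40.

\bibitem{Lee}
J. M. Lee, \emph{Introduction to Smooth Manifolds}, 2nd ed., Graduate Texts in Mathematics 218, Springer, 2013.

\bibitem{MRS}
M. de Melo, L. Ribeiro dos Santos and I. Struchiner, \emph{Reeb stability for singular Riemannian foliations}, arXiv:2611.33609.

\bibitem{MR}
R. A. E. Mendes and M. Radeschi, \emph{A slice theorem for singular Riemannian foliations, with applications}, Trans. Amer. Math. Soc. \textbf{371} (2019), 4931--4949.

\bibitem{MM}
I. Moerdijk and J. Mr\v{c}un, \emph{Introduction to Foliations and Lie Groupoids}, Cambridge Studies in Advanced Mathematics 91, Cambridge University Press, 2003.

\bibitem{Molino}
P. Molino, \emph{Riemannian Foliations}, Progress in Mathematics 73, Birkh\"auser, 1988.

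\bibitem{NS}
H. Nahari and T. Strobl, \emph{Singular Riemannian foliations and $\mathcal I$-Poisson manifolds}, arXiv:2210.17306.

\bibitem{Sussmann}
H. J. Sussmann, \emph{Orbits of families of vector fields and integrability of distributions}, Trans. Amer. Math. Soc. \textbf{180} (1973), 171--188.

\end{thebibliography}

\end{document}
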